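\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Bartlett correction of divergence and likelihood ratio tests for discrete data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the accuracy of the $\chi^2$ approximation for $\phi$-divergence statistics in multinomial models. For count data, the expansions behind the Bartlett correction contain a lattice term, for which the known bounds are larger than the correction itself. We prove that this term is $o(1/n)$ when there are enough degrees of freedom. The Bartlett corrected likelihood ratio test has error $o(1/n)$ in every log-linear model with at least $13$ degrees of freedom. From $49$ degrees of freedom on, the error is $O(n^{-2})$, as for continuous data. Curved models and the parametric bootstrap are also treated. For tests of fit seven cells suffice: every power divergence statistic except Pearson's then has a valid Edgeworth expansion, and converges at the exact rate $1/n$. For these tests we also determine all the Bartlett correctable divergences.
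\vspace{2mm}\newline
Key words: Bartlett correction; Contingency table; Edgeworth expansion; Exponential sums; Lattice distribution; Likelihood ratio; $\phi$-divergence.
\end{abstract}

\section{Introduction and notation}

\noindent Let $\Delta$ be the set of probability vectors in $\R^k$ with positive coordinates. A sample of size $n$ is drawn from $p\in\Delta$; $N$ is the vector of counts and $P_n:=N/n$. Put $d:=k-1$. Points of $\Delta$, count vectors and vectors with sum zero are identified with their first $d$ coordinates. Let $\phi:\,]0,\infty[\to[0,\infty[$ be convex and differentiable, of class $C^\infty$ near $1$, with $\phi(1)=0$ and $\phi''(1)>0$. The $\phi$-divergence is
$$D_\phi(\pi,q):=\sum_{j=1}^k q_j\,\phi(\pi_j/q_j)=\phi''(1)\sum_{j=1}^k\pi_j\,g(q_j/\pi_j),\qquad g(x):=\frac{x\phi(1/x)}{\phi''(1)}.$$
We have $g(1)=g'(1)=0$, $g''(1)=1$, and
$$g_3:=g'''(1)=-3-\frac{\phi'''(1)}{\phi''(1)},\qquad g_4:=g^{(4)}(1)=12+\frac{8\phi'''(1)+\phi^{(4)}(1)}{\phi''(1)}.$$

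The null hypothesis is $p\in\cM$, where $\cM$ is an embedded $C^\infty$ submanifold of $\Delta$ of dimension $s\ge0$. The number of degrees of freedom is $r:=k-1-s$. The test statistic is
\begin{equation}\label{stat}
T_n:=2nF(P_n),\qquad F(q):=\frac1{\phi''(1)}\inf_{\pi\in\cM}D_\phi(\pi,q).
\end{equation}
Empty cells occur with exponentially small probability, and we set $T_n:=0$ in that case. We denote by $G_r$ the distribution function of the $\chi^2$ law with $r$ degrees of freedom.

\subsection{Examples of $\phi$-divergences}
The power divergences of Cressie and Read (1984) are given by $\phi_\gamma''(x)=x^{\gamma-2}$. For them $g_3=-(1+\gamma)$ and $g_4=(1+\gamma)(2+\gamma)$. The choice $\gamma=0$, that is $\phi_0(x)=-\log x+x-1$, gives the likelihood ratio statistic. The choices $\gamma=1/2$ and $\gamma=2$ give the Hellinger and Neyman statistics. Pearson's statistic corresponds to $\gamma=-1$, and it is the only member of the family with $g_3=0$.

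\subsection{Statistical examples and motivations}

\subsubsection{Tests of fit}
Let $\cM=\{p\}$. For Pearson's statistic, Esseen (1945) proved that the distance between the distribution function of $T_n$ and $G_r$ is $O(n^{-r/(r+1)})$. Yarnold (1972) wrote it as a smooth Edgeworth term of order $1/n$ plus a discontinuous term, which counts lattice points in an ellipsoid. The rate $O(1/n)$ for $k\ge6$ is due to G\"otze and Ulyanov (2003); see also Bentkus and G\"otze (1997).

Siotani and Fujikoshi (1984) and Read (1984) extended Yarnold's decomposition to the likelihood ratio and to the power divergences. The region is then no longer an ellipsoid, and the theory of quadratic forms does not apply. To our knowledge, the best bound for these statistics is that of Ulyanov and Zubov (2009), namely $O(n^{-1+\mu})$ with $\mu=6/(7r+4)$ for $3\le r\le7$ and $\mu=5/(6r+2)$ for $r\ge8$. The order $1/n$ has been reached for smooth test functions (Gaunt, 2022), and up to logarithms for externally randomized statistics (Puchkin and Ulyanov, 2023).

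\subsubsection{Bartlett correction}
For continuous data, dividing the likelihood ratio statistic by a factor $1+b/n$ which matches its mean reduces the error from $O(1/n)$ to $O(n^{-2})$. See Bartlett (1937), Lawley (1956), Chandra and Ghosh (1979), Barndorff-Nielsen and Hall (1988), and Bickel and Ghosh (1990). The proofs need densities or a Cram\'er-type condition, which counts do not satisfy.

The correction is nevertheless in routine use for contingency tables (Williams, 1976). Frydenberg and Jensen (1989) asked whether it really improves anything in the discrete case, and gave numerical examples in which it does not. The bounds quoted above cannot decide the question, since they exceed $1/n$. Broniatowski and Keziou (2009) introduced dual divergence statistics for both discrete and continuous models, and listed their Bartlett correctability as an open problem.

\medskip
\noindent We show that the correction is valid for counts when the number of degrees of freedom exceeds an absolute constant. No randomization is used, and no Diophantine condition is put on $p$. The reason is the following. For rational $p$, the quadratic part of $T_n$ lives on a lattice of span about $1/n$, so its characteristic function has peaks at frequencies of order $n$. At these frequencies the cubic part of $T_n$, although only of size $n^{-1/2}$, oscillates rapidly and destroys the peaks.

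Section 2 introduces a continuous version of $T_n$ and its expansion. Section 3 contains the main results, first for tests of fit and then for composite hypotheses. Section 4 describes cases where no correction can work. The proofs are collected in the Appendix. All the $O(\cdot)$ terms are uniform for $p$ in compact subsets of $\cM$, or of $\Delta$ for tests of fit, and $\epsilon$ denotes an arbitrary positive number.

\section{Dual statistics and their continuous versions}

\noindent In the saturated model $\Delta$, the dual estimate of Broniatowski and Keziou (2009, section 3) is
$$\sup_{a\in\Delta}\sum_{j=1}^k\Big\{\pi_j\,\phi'(\pi_j/a_j)-P_n(j)\,\phi^*\big(\phi'(\pi_j/a_j)\big)\Big\},$$
where $\phi^*$ is the convex conjugate of $\phi$. By Fenchel's inequality this supremum equals $D_\phi(\pi,P_n)$ when no cell is empty. So \eqref{stat} is their statistic for the hypothesis $\cM$. For $q$ near $p$, the infimum in \eqref{stat} is attained at a unique point $\widehat\pi(q)$, which depends smoothly on $q$.

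Put $M:=\sqrt n$ and $R:=\log n$. Interpolate the multinomial probabilities by
$$w_n(y):=\Gamma(n+1)\prod_{j=1}^k\frac{p_j^{y_j}}{\Gamma(y_j+1)},\qquad y_k:=n-y_1-\dots-y_d.$$
Let $\chi:\R^d\to[0,1]$ be smooth, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. Define
$$v_n(x):=M^d\,\chi(x/R)\,w_n(np+Mx).$$
Let $\widetilde X$ have density proportional to $v_n$. The \emph{continuous version} of a statistic is obtained by replacing $P_n$ by $p+\widetilde X/M$, and is marked with a tilde.

\begin{proposition}\label{formal}
Let $r\ge2$.
\begin{enumerate}
\item[(a)] There are smooth functions $c_0,\dots,c_3$ of $p$, with sum zero, such that uniformly in $x$
$$\Prob(\widetilde T_n\le x)=E_n(x)+O(n^{-2}),\qquad E_n:=G_r+\frac1n\sum_{j=0}^3c_j\,G_{r+2j}.$$
\item[(b)] For $\phi=\phi_0$ we have $c_2=c_3=0$, and $\E T_n=r(1+b(p)/n)+O(n^{-2})$ with $b:=2c_1/r$. The corrected statistic
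\begin{equation}\label{corrected}
T_n^*:=\frac{T_n}{1+b(\widehat\pi(P_n))/n}
\end{equation}
satisfies $\Prob(\widetilde T_n^*\le x)=G_r(x)+O(n^{-2})$, uniformly in $x$.
\item[(c)] Let $\cM=\{p\}$. Put $\tau:=\sum_j1/p_j$, $\alpha:=g_3+1$, $\beta:=g_4-2$ and
$$m_1:=15\tau-9k^2-18k+12,\qquad m_2:=3(\tau-2k+1),\qquad m_3:=3(\tau-k^2).$$
Then $m_1,m_2>0$, and
$$c_0=\frac{1-\tau}{12},\qquad c_2=\frac{\alpha(1-\alpha)m_1}{36}+\frac{\beta m_2}{24}-\frac{\alpha m_3}{12},\qquad c_3=\frac{\alpha^2m_1}{72}.$$
\end{enumerate}
\end{proposition}

\noindent The value given to $T_n^*$ when \eqref{corrected} is undefined is immaterial. Proposition \ref{formal} is the classical formal calculation, and we include a proof for completeness. The new point is that the tildes can be removed.

\section{Edgeworth expansions and Bartlett correction for counts}

\subsection{Tests of fit}

\begin{theorem}\label{fit}
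Let $\cM=\{p\}$, $k\ge7$ and $g_3\ne0$. Then
$$\sup_x\big|\Prob(T_n\le x)-E_n(x)\big|=O(n^{-17/16+\epsilon}).$$
If $k\ge31$ and $g_3g_4\ne0$, the left side is $O(n^{-2})$.
\end{theorem}

\begin{corollary}\label{fitcor}
Let $\cM=\{p\}$ and $k\ge7$.
\begin{enumerate}
\item[(a)] If $g_3\neq0$, then $n\sup_x|\Prob(T_n\le x)-G_r(x)|$ has a finite positive limit.
\item[(b)] There exist constants $a_n>0$ with $\sup_x|\Prob(T_n/a_n\le x)-G_r(x)|=o(1/n)$ if and only if
\begin{equation}\label{match}
\phi'''(1)=-2\phi''(1)\quad\text{and}\quad\phi^{(4)}(1)=6\phi''(1).
\end{equation}
Under \eqref{match}, Williams' factor $a_n=1+(\tau-1)/(6rn)$ gives the error $O(n^{-17/16+\epsilon})$, and $O(n^{-2})$ if $k\ge31$.
\end{enumerate}
\end{corollary}

\begin{remark}
Condition \eqref{match} says that $\phi/\phi''(1)$ agrees with $\phi_0$ up to the fourth order at $1$. Among the power divergences, it holds only for the likelihood ratio. It puts no constraint on $\phi$ away from $1$, so it is compatible with the bounded derivatives used for robustness.
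\end{remark}

\subsection{Composite hypotheses}
Here the statistic is not a sum over the cells. We replace this structure by a condition on the derivatives of $F$. For $m\ge2$ and $\rho>0$, consider the following assumption.
\begin{enumerate}
\item[(R.$m$)] For every $\rho'\in\,]0,\rho[$ there is $C$ such that, for all $\eta>0$, the set of $(h_1,\dots,h_{m-1})\in([-1,1]^d)^{m-1}$ with
$$\big\|D^mF(p)[h_1,\dots,h_{m-1},\,\cdot\,]\big\|\le\eta$$
has Lebesgue measure at most $C\eta^{\rho'}$.
\end{enumerate}
The constant $C$ is required to be locally uniform in $p$. The Hessian of $F$ at $p$ has rank $r$, so (R.2) holds if and only if $\rho\le r$.

\begin{theorem}\label{transfer}
Let $S_n$ be $T_n$, or $T_n^*$ when $\phi=\phi_0$. Put
$$\delta_n:=\sup_x\big|\Prob(S_n\le x)-\Prob(\widetilde S_n\le x)\big|.$$
\begin{enumerate}
\item[(a)] If (R.2--3) hold with $\rho\ge13$, then $\delta_n=O(n^{-13/12+\epsilon})$.
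\item[(b)] If (R.2--4) hold with $\rho\ge49$, then $\delta_n=O(n^{-2})$.
\item[(c)] If $a\ge2$ is an integer and (R.2--$2a$) hold with $\rho>2a\,4^a$, then $\delta_n=O(n^{-a})$.
\end{enumerate}
\end{theorem}

\noindent The model is called \emph{log-linear} if $\cM=\{\pi\in\Delta:\log\pi-\log p\in V\}$ for a linear subspace $V$ of $\R^k$ containing the constants.

\begin{proposition}\label{rank}
\begin{enumerate}
\item[(a)] If $\cM$ is log-linear, $s\ge1$ and $\phi=\phi_0$, then (R.$m$) holds for all $m$ with $\rho=r$.
\item[(b)] Let $\cM$ be arbitrary, with $r>s+1$. If $g_3\ne0$, then (R.3) holds with $\rho=r-s-1$. If $\phi=\phi_0$, so does (R.4).
\end{enumerate}
\end{proposition}

\noindent We can now state the main result.

\begin{theorem}\label{main}
Let $\phi=\phi_0$. Put $\rho:=r$ if $\cM$ is log-linear with $s\ge1$, and $\rho:=r-s-1$ otherwise. Then
$$\sup_x\big|\Prob(T_n^*\le x)-G_r(x)\big|=\begin{cases}O(n^{-13/12+\epsilon})&\text{if }\rho\ge13,\\ O(n^{-2})&\text{if }\rho\ge49.\end{cases}$$
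The same bounds hold for $\sup_x|\Prob(T_n\le x)-E_n(x)|$. They also hold for the Kolmogorov distance between the law of the parametric bootstrap $p$-value of $T_n$ and the uniform law.
\end{theorem}

\noindent Thus, for $\rho\ge13$ and $b(p)\ne0$, the uncorrected statistic has an error of exact order $1/n$, and the correction removes it.

\begin{example}
For independence in an $I\times J$ table, $\rho=(I-1)(J-1)$. The first bound applies to $5\times5$ tables and the second to $8\times8$ tables. For the mutual independence of six binary variables, $\rho=57$. For a two-parameter family grouped in $k$ classes, $\rho\ge k-6$.
\end{example}

\begin{remark}
By Theorem \ref{transfer}(a) and Proposition \ref{rank}(b), the expansion $E_n$ is also valid, with error $O(n^{-13/12+\epsilon})$, for every divergence with $g_3\ne0$ and every model with $r-s\ge14$.
\end{remark}

\section{Non regular cases}

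\noindent The following elementary facts show that the condition $g_3\ne0$ and the lower bound on $k$ cannot simply be dropped.

\begin{proposition}\label{negative}
Let $\cM=\{p\}$. Assume either that $T_n$ is Pearson's statistic and $p$ is rational, or that $k\le3$. Then there is $c>0$ such that, for $n$ large and every continuous distribution function $G$,
$$\sup_x|\Prob(T_n\le x)-G(x)|\ge c/n.$$
\end{proposition}

\noindent So, for equiprobable cells and $k\ge7$, Pearson's statistic is the only power divergence statistic which has no valid Edgeworth expansion to the order $1/n$.

\section{Concluding remarks and possible developments}

\noindent With enough degrees of freedom, the likelihood ratio statistic for counts has the same higher order behaviour as for continuous data. We do not claim that the thresholds $7$, $13$, $31$ and $49$ are optimal. In particular, the cases $k=4,5,6$ of Theorem \ref{fit} remain open. The results are asymptotic for a fixed table, and the constants are not explicit. We have treated multinomial sampling and the saturated alternative. Sparse tables, product-multinomial sampling and unsaturated alternatives call for separate work.

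\section{Appendix}

\noindent A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$. We write $a\lesssim b$ if $a=O(n^\epsilon b)$ for every $\epsilon>0$, and $e(y):=\exp(2\pi iy)$.

Let $K(q):=\sum_jq_j\log(q_j/p_j)$. By Stirling's formula, for $q$ near $p$,
\begin{equation}\label{stirling}
w_n(nq)=(2\pi n)^{-d/2}\Big(\prod_jq_j\Big)^{-1/2}\exp\{-nK(q)+\varrho_n(q)\}.
\end{equation}
Here $\varrho_n(q)=(1-\sum_j1/q_j)/(12n)+O(n^{-3})$, and all the derivatives of $\varrho_n$ are $O(1/n)$. Hence every derivative of $v_n$ is $O(e^{-c|x|^2})$, uniformly in $n$. By Hoeffding's inequality, the event $|N-np|>RM$ has negligible probability.

We use Poisson's formula in the following form. If $a$ is smooth with compact support and $\widehat a(\xi):=\int a(x)e^{-i\xi\cdot x}dx$, then
\begin{equation}\label{poisson}
M^{-d}\sum_{N\in\Z^d}a\Big(\frac{N-np}M\Big)e^{i\xi\cdot(N-np)}=\sum_{\nu\in\Z^d}e(-\nu\cdot np)\,\widehat a\big(M(2\pi\nu-\xi)\big).
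\end{equation}
Suppose that $a$ is supported in a ball of radius $O(R)$, and that its derivatives of order $j$ are $O(L^j)$. Then, for every $j$,
\begin{equation}\label{decay}
|\widehat a(\xi)|\le C_jR^d(L/|\xi|)^j.
\end{equation}
Taking $a=v_n$ and $\xi=0$ in \eqref{poisson} shows that $\int v_n-1$ is negligible.

\subsection*{Proof of proposition \ref{formal}}
We use signed root coordinates, in the spirit of Barndorff-Nielsen and Cox (1984) and Bickel and Ghosh (1990).

(a) Equip the vectors of sum zero with the scalar product $\sum_jh_jh_j'/p_j$, which is the Hessian of $K$ at $p$. Let $\cN$ be the orthogonal complement of the tangent space to $\cM$ at $p$. The differential of $\widehat\pi$ at $p$ is the orthogonal projection on the tangent space.

Let $u(q)\in\R^s$ be orthonormal coordinates of the tangential component of $\widehat\pi(q)-p$. Let $y(q)\in\R^r$ be orthonormal coordinates of the component of $q-\widehat\pi(q)$ in $\cN$. Then $(u,y)$ is a chart near $p$, in which $\cM=\{y=0\}$ and $\widehat\pi$ is a function of $u$. As $F$ and $DF$ vanish on $\cM$, Taylor's formula gives $2F=y^TW(u,y)y$, with $W$ smooth and symmetric and $W(0,0)=I$. Put $z:=W^{1/2}y$. In the chart $(u,z)$, which can be chosen to depend smoothly on $p$,
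$$2F=|z|^2,\qquad K=\tfrac12(|u|^2+|z|^2)+K_3+K_4+\cdots,$$
where $K_i$ is homogeneous of degree $i$.

Let $(U,Z)$ be $M$ times the coordinates of $p+\widetilde X/M$, so that $\widetilde T_n=|Z|^2$. By \eqref{stirling}, the density of $(U,Z)$ equals, up to $O(n^{-2})$ in $L^1$, the standard normal density multiplied by
\begin{equation}\label{dens}
1+Q_1/M+Q_2/n+Q_3/M^3.
\end{equation}
The polynomials $Q_1$ and $Q_3$ are odd, and
\begin{equation}\label{Q2}
Q_2=\tfrac12K_3^2-K_4-K_3J_1+J_2+\tfrac1{12}\Big(1-\sum_j1/p_j\Big).
\end{equation}
Here $1+J_1+J_2+\cdots$ is the Taylor expansion of the normalized product of the Jacobian and $(\prod q_j)^{-1/2}$. The odd terms do not contribute to $\Prob(|Z|^2\le x)$. Integrating $Q_2$ in $U$ and averaging over spheres in $Z$ gives a polynomial of degree at most $3$ in $|Z|^2$, with mean zero. Since $x^jG_r'(x)$ is proportional to $G'_{r+2j}(x)$, this proves (a).

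(b) For $\phi=\phi_0$, put
\begin{equation}\label{A}
A(q):=K(q)-F(q)=\sup_{\pi\in\cM}\sum_jq_j\log(\pi_j/p_j).
\end{equation}
By the envelope theorem, $DA(q)[h]=\sum_jh_j\log(\widehat\pi_j(q)/p_j)$. So $A$ and $DA$ vanish where $\widehat\pi(q)=p$, that is, on $\{u=0\}$. Therefore $K_3$ has degree at most $1$ in $z$, and $K_4$ has degree at most $2$ in $z$. By \eqref{Q2}, $Q_2$ has degree at most $2$ in $Z$. Its average is thus
$$c_1(|Z|^2/r-1)=\tfrac12b(p)(|Z|^2-r),$$
and $c_2=c_3=0$. The same expansion gives the mean of $\widetilde T_n$. By \eqref{poisson}, it differs negligibly from the mean of $T_n$.

Next, $\widetilde T_n^*=|Z^*|^2$ with $Z^*:=(1+b(\widehat\pi)/n)^{-1/2}Z$, where $b(\widehat\pi)$ is a smooth function of $U/M$. The density of $(U,Z^*)$ has an expansion \eqref{dens}, in which $Q_2$ is increased by $\frac12b(p)(r-|Z^*|^2)$ and $Q_3$ is changed by an odd polynomial. The term of order $1/n$ therefore cancels.

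(c) Write $q_j=p_j(1+Y_j/M)$, $C_i:=\sum_jp_jY_j^i$ and $L:=\sum_jY_j$. For $\omega\ge1$, the exponent in the integral $\E\exp\{-(\omega-1)\widetilde T_n/2\}$ is
$$-nK-(\omega-1)nF=-\frac{\omega C_2}2+\frac{(\omega(1-\alpha)+\alpha)C_3}{6M}-\frac{(2\omega+(\omega-1)\beta)C_4}{24n}+\cdots.$$
Moreover
$$\prod_j(q_j/p_j)^{-1/2}=1-\frac L{2M}+\frac1n\Big(\frac{L^2}8+\frac14\sum_jY_j^2\Big)+\cdots.$$
For a centered Gaussian vector $Y$ with covariances $\delta_{ij}/p_i-1$, Wick's formula gives $\E C_3^2=m_1$, $\E C_4=m_2$ and $\E C_3L=m_3$. Hence $\sum_jc_j\omega^{-j}$ equals
$$\frac{(\omega(1-\alpha)+\alpha)^2m_1}{72\omega^3}-\frac{(2\omega+(\omega-1)\beta)m_2}{24\omega^2}-\frac{(\omega(1-\alpha)+\alpha)m_3}{12\omega^2}+\frac{\kappa}{\omega}+\frac{1-\tau}{12},$$
with $\kappa$ free of $\omega$. This gives $c_0$, $c_2$ and $c_3$. Finally, $\tau\ge k^2$ implies $m_1\ge6(k-1)(k-2)>0$ and $m_2>0$.

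\subsection*{Two lemmas}
Let $S_n$ be as in Theorem \ref{transfer}. For $P_n$ near $p$ we have $S_n=2nF_n(P_n)$, with $F_n=F$ or $F_n=F/(1+b(\widehat\pi)/n)$. Each derivative of $F_n-F$ is $O(1/n)$. Put $\psi(t):=\E e^{itS_n}$. Up to a negligible error, uniform in $t$,
\begin{equation}\label{psi}
\psi(t)=M^{-d}\sum_{N\in\Z^d}v_n\Big(\frac{N-np}M\Big)\exp\{2itnF_n(N/n)\}.
\end{equation}

\begin{lemma}\label{smooth}
Let $r\ge2$, and let $\Lambda\ge M$ be a fixed power of $M$. Then
$$\delta_n\le C\Big(\frac1\Lambda+M^{-9r/20}+\int_{M^{9/10}}^\Lambda\frac{|\psi(t)|}t\,dt\Big).$$
\end{lemma}

\begin{proof}
Reweight the law of $N$ by $\chi((N-np)/(RM))$ and normalize. This changes the law of $S_n$ negligibly in total variation, and makes $S_n=O(R^2)$. We keep the notation $\psi$. Let $\widetilde\psi$ be the characteristic function of $\widetilde S_n$.

The function $a(x):=v_n(x)\exp\{2itnF_n(p+x/M)\}$ satisfies \eqref{decay} with $L=R(1+|t|)$. For $|t|\le M^{9/10}$, the terms $\nu\ne0$ in \eqref{poisson} with $\xi=0$ thus have a negligible sum, and $\psi-\widetilde\psi$ is negligible. Also $|\psi(t)-\widetilde\psi(t)|\le CR^2|t|$. Hence the integral of $|\psi-\widetilde\psi|/t$ over $[0,M^{9/10}]$ is negligible.

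By the previous proof, $\widetilde S_n$ is the squared norm of a vector in $\R^r$ whose density stays bounded in the Schwartz space. So $\widetilde S_n$ has a uniformly bounded density. Moreover $|\widetilde\psi(t)|\le C|t|^{-r/2}$, by Parseval's formula applied to $e^{it|z|^2}$. Esseen's smoothing inequality concludes.
\end{proof}

\noindent The next lemma uses Weyl--van der Corput differencing. This method was applied to forms in many variables by Birch (1962), to characteristic functions by G\"otze (1979), and to lattice points in convex bodies by M\"uller (1999).

\begin{lemma}\label{weyl}
Let $d\ge1$ and $m\ge2$. Let $v$ be supported in a ball of radius $O(R)$ around $0$, with each derivative bounded uniformly in $n$. Let $F$ be smooth near $p\in\R^d$ and satisfy (R.$m$) with exponent $\rho$. Assume that each derivative of $F_n-F$ is $O(1/n)$. Then, uniformly in $t>0$ and $\zeta\in\R^d$,
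$$\Big|M^{-d}\sum_{N\in\Z^d}v\Big(\frac{N-np}M\Big)e^{2itnF_n(N/n)+i\zeta\cdot N}\Big|\lesssim\Big(\frac{M^{m-2}}t+\frac{t^{1/(m-1)}}{M^2}\Big)^{\rho/2^{m-1}}.$$
\end{lemma}

\begin{proof}
Let $B$ be the quantity in parentheses on the right; note that $B\ge1/M$. Put
$$\lambda:=tn^{1-m},\qquad H:=\lfloor\min(M,c\lambda^{-1/(m-1)})\rfloor,$$
where $c$ is a small constant. The left side is $O(R^d)$, so we may assume that $B$ is smaller than a constant of our choice. Then $H\ge1$.

Let $f$ be supported in a cube of $\Z^d$ of side $O(RM)$. Averaging over translations by $\{1,\dots,H\}^d$ and using the Cauchy--Schwarz inequality gives
$$\Big|M^{-d}\sum_Nf(N)\Big|^2\le CR^dH^{-d}\sum_{|h|_\infty<H}\Big|M^{-d}\sum_Nf(N+h)\overline{f(N)}\Big|.$$
Apply this $m-1$ times. The $2^{m-1}$-th power of our sum is then $\lesssim$ the average, over $h=(h_1,\dots,h_{m-1})$ with $|h_i|_\infty<H$, of
\begin{equation}\label{inner}
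\Big|M^{-d}\sum_Na_h\Big(\frac{N-np}M\Big)e^{i\Phi_h(N)}\Big|.
\end{equation}
Here $a_h$ is a product of translates of $v$ and $\bar v$. Up to an additive constant,
$$\Phi_h(N)=2tn^{2-m}\int_{[0,1]^{m-1}}D^{m-1}F_n\Big(\frac{N+\sum_i\theta_ih_i}n\Big)[h_1,\dots,h_{m-1}]\,d\theta.$$

Put $\xi_h:=2\lambda D^mF(p)[h_1,\dots,h_{m-1},\cdot\,]$. For $c$ small, $|\xi_h|\le1$. On the support of $a_h$, the argument of $D^{m-1}F_n$ is within $O(R/M)$ of $p$. Since $\lambda H^{m-1}\le1$, it follows that
$$\Phi_h(np+Mx)=M\xi_h\cdot x+\Psi_h(x),$$
where $\nabla\Psi_h=O(R)$ and the derivatives of $\Psi_h$ of order $j\ge2$ are $O(M^{2-j})$. So $a_he^{i\Psi_h}$ satisfies \eqref{decay} with $L=R$. Fix $\epsilon>0$. By \eqref{poisson}, the quantity \eqref{inner} is negligible if $|\xi_h|\ge M^{\epsilon-1}$. Otherwise it is $O(R^d)$.

It remains to count the $h$ with $|\xi_h|<M^{\epsilon-1}$. For such an $h$, the cube of side $1/H$ with corner $h/H$ lies in the set of (R.$m$), with
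$$\eta=C\Big(\frac{M^{\epsilon-1}}{\lambda H^{m-1}}+\frac1H\Big).$$
These cubes are disjoint, so the proportion of such $h$ is $O(\eta^{\rho'})$ for every $\rho'<\rho$. If $H=\lfloor M\rfloor$, then $\eta\le C(M^\epsilon M^{m-2}/t+1/M)$. Otherwise $\lambda H^{m-1}$ is bounded below, and $\eta\le CM^\epsilon/H\le CM^\epsilon t^{1/(m-1)}/M^2$. In both cases $\eta\le CM^\epsilon B$. As $\epsilon$ and $\rho'$ are arbitrary, the lemma follows.
\end{proof}

\subsection*{Proof of theorem \ref{fit}}
We use three published results.
\begin{enumerate}
\item[(E.1)] (Van der Corput's transformation; Titchmarsh, 1986, Theorem 4.9.) Let $f$ be real and $C^3$ on an interval $I$ of length $\ell$, with $|f''|\asymp\lambda_2$ and $f'''=O(\lambda_3)$. For integers $\nu\in f'(I)$, define $y_\nu$ by $f'(y_\nu)=\nu$. Then
\begin{multline*}
\sum_{N\in I}e(f(N))=e(\pm\tfrac18)\sum_\nu\frac{e(f(y_\nu)-\nu y_\nu)}{|f''(y_\nu)|^{1/2}}\\+O\big(\lambda_2^{-1/2}+\log(2+\ell\lambda_2)+\ell(\lambda_2\lambda_3)^{1/5}\big).
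\end{multline*}
\item[(E.2)] (Sargos, 1995; Gritsenko, 1996; see also Robert, 2016.) If $|f'''|\asymp\lambda_3\le1$ on an interval $I$ of length $\ell$, then
$$\sum_{N\in I}e(f(N))=O\big(\ell\lambda_3^{1/6}+\lambda_3^{-1/3}\big).$$
\item[(E.3)] (Bourgain and Demeter, 2015, Theorem 2.2.) Fix a compact smooth plane curve with nonvanishing curvature. If the points $\xi$ of the curve are $\delta^{1/2}$-separated, then the average of $|\sum a_\xi e(\xi\cdot x)|^6$ over any square of side at least $1/\delta$ is at most $C_\epsilon\delta^{-\epsilon}(\sum|a_\xi|^2)^3$.
\end{enumerate}

\emph{Step 1: factorization.} Put $\mu_j:=np_j$. Let $a_j(N)$ be the Poisson$(\mu_j)$ probability of $N$, multiplied by a one-dimensional smooth cutoff $\chi((N-\mu_j)/(RM))$. By Stirling's formula, $Ma_j(\mu_j+Mx)$ extends to a function of $x$ whose derivatives are all $O(e^{-cx^2})$. In particular, the supremum and the total variation of $a_j$ are $O(1/M)$, and $\sum_Na_j(N)^2=O(1/M)$. Define
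$$f_j(t,\theta):=\sum_Na_j(N)\exp\{2it\mu_jg(N/\mu_j)\}\,e(\theta N),$$
so that $|f_j|\le1$. A multinomial vector is a Poisson vector conditioned on its sum. Hence, up to a negligible error,
\begin{equation}\label{factor}
|\psi(t)|\le CM\int_0^1\prod_{j=1}^k|f_j(t,\theta)|\,d\theta.
\end{equation}

\emph{Step 2: pointwise bounds.} We claim that, uniformly in $\theta$,
\begin{equation}\label{sup}
|f_j(t,\theta)|\lesssim\begin{cases}M^{-9/20}&\text{for }M^{9/10}\le t\le M,\\ t^{1/6}M^{-2/3}&\text{for }M\le t\le M^3,\\ M^{-1/12}&\text{for }M^3\le t\le M^4,\text{ if }g_4\ne0.\end{cases}
\end{equation}
The first and the last bounds follow from Lemma \ref{weyl}, with $d=1$, $F(q)=p_jg(q/p_j)$, $\rho=1$, and $m=2$ or $m=4$.

For the second bound, let $f(y):=(t/\pi)\mu_jg(y/\mu_j)+\theta y$. By partial summation, it suffices to prove that
$$\Big|\sum_{N\in I}e(f(N))\Big|\lesssim t^{1/6}M^{1/3}$$
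for every interval $I$ contained in $[\mu_j-2RM,\mu_j+2RM]$. There $f''\asymp t/M^2$ and, because $g_3\ne0$, $|f'''|\asymp t/M^4$.

For $M^2\le t\le M^3$ the bound follows directly from (E.2). For $M\le t\le M^2$, apply (E.1). Its error terms are
$$\lesssim Mt^{-1/2}+1+t^{2/5}M^{-1/5}\lesssim t^{1/6}M^{1/3}.$$
The new sum has $\lesssim t/M$ terms, with monotone weights of size $Mt^{-1/2}$. Its phase $f(y_\nu)-\nu y_\nu$ has third derivative $f'''/(f'')^3$ in $\nu$, of exact order $(t/M)^{-2}$. By (E.2) and partial summation, the new sum is $\lesssim Mt^{-1/2}(t/M)^{2/3}=t^{1/6}M^{1/3}$. This proves \eqref{sup}.

\emph{Step 3: mean values.} Write $\langle\cdot\rangle_\Lambda$ for the average over $t\in[\Lambda,2\Lambda]$ and $\theta\in[0,1]$. Then
\begin{equation}\label{mean}
\langle|f_j|^4\rangle_\Lambda\lesssim M^{-2}(1+M/\Lambda),\qquad\langle|f_j|^6\rangle_\Lambda\lesssim M^{-3}(1+M^2/\Lambda).
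\end{equation}
For the fourth moment, majorize the indicator of $[1,2]$, evaluated at $t/\Lambda$, by a nonnegative integrable function with compactly supported Fourier transform, and expand. The integral in $\theta$ retains only the quadruples $N$, $N+h$, $N+h'$, $N+h+h'$. The corresponding second difference of $\mu_jg(\cdot/\mu_j)$ has modulus $\asymp|hh'|/M^2$. So the integral in $t$ retains only those with $|hh'|\le CM^2/\Lambda$. There are $\lesssim M(M+M^2/\Lambda)$ such quadruples, each of weight $O(M^{-4})$.

For the sixth moment, apply (E.3) to the graph of $g$ near $1$. Take the points $(N/\mu_j,g(N/\mu_j))$, $\delta=\mu_j^{-2}$ and $x=(\mu_j\theta,\mu_jt/\pi)$. Use the square given by $0\le\theta\le2\Lambda'$ and $0\le t\le2\pi\Lambda'$, where $\Lambda':=\lceil\max(\Lambda,n)\rceil$. As $f_j$ is periodic in $\theta$, this gives $\langle|f_j|^6\rangle_\Lambda\lesssim(\Lambda'/\Lambda)M^{-3}$.

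\emph{Step 4: conclusion.} Let $\sigma(\Lambda)$ be the supremum of all the $|f_j|$ for $t\in[\Lambda,2\Lambda]$. The bounds \eqref{sup} remain valid when their ranges are enlarged by a factor $2$. By \eqref{factor}, \eqref{mean} and H\"older's inequality,
\begin{equation}\label{dyadic}
\int_\Lambda^{2\Lambda}\frac{|\psi(t)|}t\,dt\lesssim\min\Big\{\Big(\frac1M+\frac1\Lambda\Big)\sigma(\Lambda)^{k-4},\ \Big(\frac1{M^2}+\frac1\Lambda\Big)\sigma(\Lambda)^{k-6}\Big\}.
\end{equation}
For $k\ge7$, we use the first bound in the first two lines below, and the second bound in the last two:
$$\begin{array}{ll}
M^{9/10}\le\Lambda\le M:&M^{-9/10}M^{-27/20}=M^{-9/4},\\[2pt]
M\le\Lambda\le M^{7/4}:&\Lambda^{1/2}M^{-3}\le M^{-17/8},\\[2pt]
M^{7/4}\le\Lambda\le M^2:&\Lambda^{-5/6}M^{-2/3}\le M^{-17/8},\\[2pt]
M^2\le\Lambda\le M^{17/8}:&\Lambda^{1/6}M^{-8/3}\le M^{-17/8}.
\end{array}$$
Sum over dyadic $\Lambda$ and apply Lemma \ref{smooth} with upper limit $M^{17/8}$. Since $r\ge6$, we obtain $\delta_n\lesssim M^{-17/8}=n^{-17/16}$.

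Now let $k\ge31$ and $g_4\ne0$. The second bound in \eqref{dyadic} is $\lesssim M^{-9/10-25/6}$ for $M^{9/10}\le\Lambda\le M^3$, and $\lesssim M^{-2-25/12}$ for $M^3\le\Lambda\le M^4$. Both exponents are less than $-4$, so $\delta_n=O(M^{-4})$. Proposition \ref{formal}(a) completes the proof.

\subsection*{Proof of corollary \ref{fitcor}}
(a) The functions $G_{r+2j}$ are linearly independent, and $c_0\ne0$. Apply Theorem \ref{fit}.

(b) Condition \eqref{match} is equivalent to $\alpha=\beta=0$, hence to $c_2=c_3=0$ by Proposition \ref{formal}(c). If it holds, then $g_3g_4\ne0$ and $c_1=(\tau-1)/12$. The identity
\begin{equation}\label{ident}
xG_r'(x)=\tfrac r2\big(G_r(x)-G_{r+2}(x)\big)
\end{equation}
gives $E_n(a_nx)=G_r(x)+O(n^{-2})$ for $a_n=1+2c_1/(rn)$. Theorem \ref{fit} concludes.

Conversely, suppose that some sequence $a_n$ gives the error $o(1/n)$. Then $a_n\to1$. Let $f$ be smooth with compact support in $]0,\infty[$. Integration by parts gives $\E f(T_n/a_n)=\int f\,dG_r+o(1/n)$. By \eqref{poisson} and \eqref{decay} with $L=R$, we may replace $T_n$ by $\widetilde T_n$, whatever the value of $g_3$. Proposition \ref{formal}(a) then yields
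$$(a_n-1)\Big(\int xf'(x)\,dG_r+o(1)\Big)=\frac1n\sum_{j=0}^3c_j\int f\,dG_{r+2j}+o(1/n).$$
Choosing $f$ with $\int xf'\,dG_r\ne0$ shows that $n(a_n-1)$ converges. By \eqref{ident}, $\int xf'\,dG_r=\frac r2\int f\,d(G_{r+2}-G_r)$. Linear independence now forces $c_2=c_3=0$.

\subsection*{Proof of theorem \ref{transfer}}
Apply Lemma \ref{weyl} to \eqref{psi}, with the following choices of $m$:
$$\begin{array}{lll}
M^{9/10}\le t\le M^{5/3}:&m=2,&|\psi(t)|\lesssim M^{-\rho/6},\\[2pt]
M^{5/3}\le t\le M^{8/3}:&m=3,&|\psi(t)|\lesssim M^{-\rho/6},\\[2pt]
M^{8/3}\le t\le M^3:&m=3,&|\psi(t)|\lesssim M^{-\rho/8},\\[2pt]
M^3\le t\le M^4:&m=4,&|\psi(t)|\lesssim M^{-\rho/12}.
\end{array}$$
Recall that $r\ge\rho$. Lemma \ref{smooth} gives (a) with $\Lambda=M^{13/6}$, and (b) with $\Lambda=M^4$, since $49/12>4$. For (c), Lemma \ref{weyl} gives $|\psi(t)|\lesssim M^{-\rho/2^m}$ on $[M^{m-1},M^m]$, for $3\le m\le2a$. Take $\Lambda=M^{2a}$.

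\subsection*{Proof of proposition \ref{rank}}
We need two elementary facts.

(i) Let $\Pi$ be a polynomial of degree at most $1$ in each variable, with some coefficient of modulus at least $c$. For $0<\kappa<1$, the integral of $|\Pi|^{-\kappa}$ over a fixed cube is at most $Cc^{-\kappa}$. This follows by induction on the number of variables, since the integral of $|ax+a'|^{-\kappa}$ over a fixed interval is at most $C\max(|a|,|a'|)^{-\kappa}$.

(ii) Let $\mathbf A_0$ be an $r\times r$ matrix with bounded entries, and let $\mathbf A-\mathbf A_0$ have rank at most $l<r$. The set of $y$ in a fixed cube such that $\mathbf Ay$ lies in a given ball of radius $\eta$ has measure at most
$$C\min\big(1,\eta^{r-l}/|\det\mathbf A_0|\big)\le C\eta^{(r-l)\kappa}|\det\mathbf A_0|^{-\kappa}.$$
Indeed, the singular values satisfy $\sigma_i(\mathbf A)\ge\sigma_{i+l}(\mathbf A_0)$, so the product of the $r-l$ largest ones is at least $c|\det\mathbf A_0|$.

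Choose a set $J$ of $r$ indices such that $z\mapsto z_J$ is an isomorphism from $\cN$ onto $\R^J$. The same $J$ works for all nearby $p$. Let $B$ be its complement, of cardinality $s+1$. Given $h_1,\dots,h_{m-2}$, put $D_j:=p_j^{1-m}\prod_{i\le m-2}h_{ij}$. Then
\begin{equation}\label{DK}
D^mK(p)[h_1,\dots,h_{m-2},y,z]=(-1)^m(m-2)!\sum_{j=1}^kD_jy_jz_j.
\end{equation}

(a) Let $m\ge3$. Here $\cN=V^\perp$, so the function $A$ of \eqref{A} is invariant under translations by $\cN$. Therefore \eqref{DK} also holds for $F=K-A$ whenever $z\in\cN$.

Fix $b\in B$. Let $y$ range over the vectors of sum zero supported in $J\cup\{b\}$, and let $z$ range over $\cN$. Both are parametrized by their coordinates in $J$. Up to a nonzero constant, the bilinear form \eqref{DK} has the matrix
$$\mathbf A=\operatorname{diag}(D_j)_{j\in J}+D_b\mathbf L,$$
where $\mathbf L$ is a fixed matrix of rank at most $1$. So $\det\mathbf A$ has degree at most $1$ in each of the variables $h_{ij}$, with $i\le m-2$ and $j\in J\cup\{b\}$. The coefficient of $\prod_{j\in J}\prod_ih_{ij}$ is at least $1$. Since $s\ge1$, we have $|J|+1\le d$. Hence these variables are part of a linear coordinate system on the vectors of sum zero.

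Write $h_{m-1}=y+h'$, with $y$ as above and $h'$ supported in $B$. Fix $h_1,\dots,h_{m-2}$ and $h'$. The inequality in (R.$m$) then confines $\mathbf Ay_J$ to a ball of radius $C\eta$. Apply (ii) with $l=0$, and integrate in the other variables by (i). The measure is $O(\eta^{r\kappa})$ for every $\kappa<1$.

(b) Write each vector of sum zero as $h=h^\cN+h^B$, with $h^\cN\in\cN$ and $h^B$ supported in $B$. The pair $(h_J,h^B)$ is a linear coordinate system. We claim that, in both cases of the statement, the form $D^mF(p)[h_1,\dots,h_{m-2},y,z]$ on $\cN\times\cN$ has in the coordinates $J$ a matrix
\begin{equation}\label{split}
\mathbf A=g_m\operatorname{diag}(D_j)_{j\in J}+\mathbf E(h_1^B,\dots,h_{m-2}^B)+\mathbf L,\qquad\operatorname{rank}\mathbf L\le s+1.
\end{equation}

Let $m=3$ and $z\in\cN$. At $\pi=p$, the gradient along $\cM$ of $\pi\mapsto D_\phi(\pi,p+z)$ is $O(|z|^2)$. Hence
$$F(p+z)=\sum_jp_j\,g(1+z_j/p_j)+O(|z|^4).$$
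So the restriction of $D^3F(p)$ to $\cN^3$ is $g_3\sum_jh_jy_jz_j/p_j^2$. This gives \eqref{split}: the term $\mathbf E$ comes from $h_1^B$, and $\mathbf L$ comes from the indices in $B$.

Let $m=4$ and $\phi=\phi_0$. For $q\in p+\cN$ near $p$, the point $p$ solves the likelihood equations, so $\widehat\pi(q)=p$. Thus $A$ and $DA$ vanish on $p+\cN$, and $D^4A(p)$ vanishes as soon as three of its arguments belong to $\cN$. Consequently, for $y,z\in\cN$,
$$D^4A(p)[h_1,h_2,y,z]=D^4A(p)[h_1^B,h_2^B,y,z].$$
With \eqref{DK}, this proves \eqref{split}.

Put $\mathbf A_0:=\mathbf A-\mathbf L$. For fixed $h_i^B$, its determinant has degree at most $1$ in each $h_{ij}$, $j\in J$, and its leading coefficient is $g_m^r\prod_{j\in J}p_j^{1-m}$. We conclude as in (a), taking $y=h_{m-1}^\cN$ and using (ii) with $l=s+1$.

\subsection*{Proof of theorem \ref{main}}
The bounds for $T_n^*$ and $T_n$ follow from Propositions \ref{formal} and \ref{rank} and Theorem \ref{transfer}. Denote the bound by $\varepsilon_n$.

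Let $H_\pi$ be the distribution function of $T_n$ under $\pi$. By the bound for $T_n$ and \eqref{ident},
$$H_\pi(x)=G_r\big(x/(1+b(\pi)/n)\big)+O(\varepsilon_n),$$
uniformly in $x$ and in $\pi$ in a compact neighborhood of $p$ in $\cM$. The same holds for the left limits of $H_\pi$. The estimate $\widehat\pi(P_n)$ leaves this neighborhood with negligible probability. Outside that event, the bootstrap $p$-value therefore equals $1-G_r(T_n^*)+O(\varepsilon_n)$. The bound for $T_n^*$ concludes.

\subsection*{Proof of proposition \ref{negative}}
It suffices to find an atom of $T_n$ with mass at least $2c/n$. By \eqref{stirling}, a count vector nearest to $np$ has probability of order $n^{-(k-1)/2}$, which settles the case $k\le3$.

Pearson's statistic equals $\sum_jN_j^2/(np_j)-n$. If $D$ is a positive integer such that all the $D/p_j$ are integers, its values belong to $(Dn)^{-1}\Z$. By Markov's inequality it is at most $2r$ with probability at least $1/2$. One of these $2rDn+1$ values has the required mass.

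\end{document}
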